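# A weighted $L_p$-theory for the Zakai equation with jumps on a half space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence, uniqueness and regularity in weighted Sobolev spaces for the Dirichlet problem for stochastic parabolic equations of order $\alpha\in(0,2]$ whose solutions are transported by a Lévy process with jumps. We determine the range of admissible weights, exactly for stable noise and up to one endpoint in general. In contrast with the Wiener case, a weight giving maximal $L_p$-regularity exists if and only if $p$ is below a finite critical exponent. For the heat operator with pure jump noise this exponent is $5/2$.

## 1. Introduction

This article deals with the equation
$$
du=(\Delta^{\alpha/2}u+Bu+f)\,dt-\sigma^{ik}u_{x^i}\,dw^k_t+\int_{\mathbb R^d}\big(u(t-,x-z)-u(t-,x)\big)\,\tilde\pi(dz,dt) \tag{1.1}
$$
for $0<t\le T$ and $x\in\mathbb R^d_+=\{x^1>0\}$, with $u=0$ outside $\mathbb R^d_+$ and $u(0)=0$. Here $\alpha\in(0,2]$ and $\Delta^{\alpha/2}=-(-\Delta)^{\alpha/2}$. The noise is a symmetric Lévy process $Z$ with Gaussian part $\sigma w$, Lévy measure $\nu$, compensated jump measure $\tilde\pi$ and generator
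$$
B\phi=\tfrac12\sigma^{ik}\sigma^{jk}\phi_{x^ix^j}+\tfrac12\int\big(\phi(\cdot+z)+\phi(\cdot-z)-2\phi\big)\,\nu(dz).
$$

Equation (1.1) is the model Zakai equation for a signal $Y+Z$ that is killed on leaving the half space, where $Y$ is $\alpha$-stable and $Z$ is observed. Equations of this kind also describe large credit portfolios with a common market factor; see [2] for Brownian factors and [1] for factors with jumps.

On the whole space, the Sobolev theory of Zakai equations with jumps is well developed [4, 6, 13, 16]. On a half space the derivatives of solutions blow up at the boundary, and weights are needed. If $\alpha=2$ and $Z$ is a Wiener process, Krylov [8] and Krylov and Lototsky [10] showed that, for every $p\ge2$, the estimate
$$
\|M^{-\alpha/2}u\|_{\mathbb H^{\alpha}_{p,\theta}(T)}\le N\|M^{\alpha/2}f\|_{\mathbb L_{p,\theta}(T)} \tag{1.2}
$$
holds for an interval of weights $\theta$. The notation is explained in Section 3. For $\alpha<2$, weighted estimates were proved in [3, 5] for deterministic equations, and in [7] for equations with a Gaussian noise that does not transport the solution. As far as we know, it has been open whether (1.2) holds when $Z$ jumps, even for $\alpha=2$ and a compound Poisson process.

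We answer this question. Under Assumption 2.1, estimate (1.2) holds if
$$
d-1+\frac{\alpha p}2-\lambda_p<\theta<d+\alpha-\frac{\alpha p}2 ,
$$
where $\lambda_p\in[\alpha/2,\alpha]$ is the decay exponent of the $p$-th moment of a conditional survival probability. The estimate fails for all other $\theta$, except possibly at the right endpoint. For stable noise it fails there too. The interval is nonempty only for $p$ below a number $p_c\in(2,2+1/\alpha]$. If the noise has order lower than $\alpha$, then $\lambda_p=\alpha$ and $p_c=2+1/\alpha$. Thus arbitrarily rare jumps destroy the Krylov–Lototsky theory for the heat operator as soon as $p\ge5/2$.

The usual proof of (1.2) has two steps: Itô's formula gives a weighted $L_p$-bound, and localization gives the derivatives for the same weight. The second step is false here. A jump away from the boundary carries the boundary layer into the interior, where the weight no longer compensates for it. We therefore work with the random evolution operators of (1.1). Our main tools are a pointwise bound for their moments, an occupation time estimate for sources near the boundary, and a smooth approximation that follows the displaced layer.

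The link between boundary regularity and survival probabilities is not new. For Wiener noise, $d=1$ and $p=2$, Ledger [14] obtained sharp weights from the exit time of planar Brownian motion from a wedge. Mallein and Miłoś [15] studied the almost sure survival exponent above a Brownian wall.

Section 2 contains the probabilistic tools. In Section 3 we introduce the spaces and state our results, Theorems 3.2 and 3.3. The solution is estimated in Section 4 and its derivatives in Section 5. The two theorems are proved in Section 6.

We write $x=(x^1,x')$ and $\langle a\rangle=1+|a|$, and we sum over repeated indices. The letters $N$ and $c$ denote positive constants. They may depend on the fixed parameters, including $T$ and the law of $Z$, but not on the functions or scales being estimated.

## 2. Tail and survival estimates for Lévy processes

Let $(\Omega,\mathcal F,\mathcal F_t,\mathbb P)$ satisfy the usual conditions, and let $Z$ be a symmetric Lévy process relative to $\mathcal F_t$. Denote by $\psi$ and $\nu_1$ the characteristic exponent and the Lévy measure of its first coordinate $Z^1$.

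**Assumption 2.1.** We have $\nu_1\ne0$, and for some constant $K$
$$
\psi(\xi)\le K|\xi|^\alpha,\qquad \nu_1(dz)\le K|z|^{-1-\alpha}dz. \tag{2.1}
$$

Nothing more is required of the other coordinates. Examples are $\alpha$-stable $Z^1$ with $\alpha<2$, and compound Poisson $Z^1$ with Gaussian jumps. If $\alpha=2$, a Brownian part of any size is allowed. Condition (2.1) is preserved, with the same $K$, under $Z_t\mapsto \ell^{-1}Z_{\ell^\alpha t}$. Lemmas 2.2, 2.3 and 2.5 use only (2.1).

Let $Y$ be the Lévy process generated by $\Delta^{\alpha/2}$, defined on a separate space $(\Omega',\mathbb P')$. Put $X=Y+Z$ and $\mathbf P=\mathbb P\otimes\mathbb P'$. Set
$$
k_\ell(a)=\ell^{-1}\langle a/\ell\rangle^{-1-\alpha},\qquad k=k_1 .
$$
We often use the elementary inequality
$$
\int_{\mathbb R}\langle a\rangle^{-\kappa}\langle x-a\rangle^{-\beta}\,da\le N\langle x\rangle^{-\beta},\qquad \kappa>1,\quad 1-\kappa<\beta\le\kappa. \tag{2.2}
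$$
In particular $k_\ell*k_\ell\le Nk_\ell$. Let $g_t$ and $g^1_t$ be the densities of $Y_t$ and $Y^1_t$. The standard bound $|D^ig_1(x)|\le N\langle x\rangle^{-d-\alpha}$ gives
$$
\int_{\mathbb R^{d-1}}|D^ig_{\ell^\alpha}(x^1,x')|\,dx'\le N\ell^{-i}k_\ell(x^1),\qquad g^1_{\ell^\alpha}\le Nk_\ell. \tag{2.3}
$$

**Lemma 2.2.** *Let $t\le\ell^\alpha$, $U=\sup_{s\le t}(Z^1_t-Z^1_s)$ and $U'=\sup_{s\le t}(-Z^1_s)$. With $N=N(\alpha,K)$,*
$$
\mathbb P\big(U\in[a,a+\ell],\ U'\in[b,b+\ell]\big)\le N\ell^2k_\ell(a)k_\ell(b), \tag{2.4}
$$
$$
\mathbb E\,k_\ell(x-Z^1_t)\le Nk_\ell(x),\qquad \mathbb P\Big(\sup_{s\le t}|Z^1_s|\ge a\Big)\le Nta^{-\alpha}. \tag{2.5}
$$
*The last bound also holds for $Y^1$. The density of $X^1_{\ell^\alpha}$ is at most $Nk_\ell$.*

*Proof.* By scaling, let $\ell=1$. Remove from $Z^1$ the jumps of modulus greater than one. The rest is a martingale with bounded jumps and variance at most $N\psi(1)$. Hence the supremum $\Theta$ of its modulus on $[0,t]$ satisfies $\mathbb Ee^\Theta\le N$.

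Let $J_1,\dots,J_n$ be the removed jumps up to time $t$. They are independent of $\Theta$. For an index $0\le i\le n$ minimizing $J_1+\dots+J_i$,
$$
|U'+J_1+\dots+J_i|\le\Theta,\qquad |U-J_{i+1}-\dots-J_n|\le2\Theta .
$$
On the event that there are $n$ such jumps, their joint subprobability density is at most $\frac{N^n}{n!}\prod_j k(z_j)$. We use $k*k\le Nk$ and $k(a+h)\le\langle h\rangle^{1+\alpha}k(a)$. The probability in (2.4) is then at most
$$
\sum_{n\ge0}\frac{(n+1)N^{n+1}}{n!}\,\mathbb E\langle\Theta\rangle^{4+2\alpha}\,k(a)k(b).
$$
This proves (2.4).

The first bound in (2.5) follows because $Z^1_t=U-U'$. The second follows by summing (2.4) with $\ell=t^{1/\alpha}$ and using symmetry. It applies to $Y^1$, which also satisfies (2.1). The density bound follows from (2.3) and (2.5). ∎

For $r\le t$ put $X^{t,x}_r=x-X_t+X_r$. The free and the killed evolution operators are
$$
P_{t,r}v(x)=\mathbb E'v(X^{t,x}_r),\qquad S_{t,r}v(x)=\mathbb E'\Big[v(X^{t,x}_r);\ \inf_{r\le s\le t}(X^{t,x}_s)^1>0\Big].
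$$
They depend only on the increments of $Z$ on $[r,t]$, so they are independent of $\mathcal F_r$. Also $S_{t,r}=S_{t,s}S_{s,r}$.

We use the same letters for the operators on the line built from $X^1$. For $v$ on $\mathbb R^d$, write $\bar v(x^1)=\|v(x^1,\cdot)\|_{L_p(\mathbb R^{d-1})}$, with $\bar v=|v|$ if $d=1$. Minkowski's inequality gives
$$
\overline{S_{t,r}v}\le S_{t,r}\bar v. \tag{2.6}
$$

On the line, $S_{t,r}$ has a kernel $S_{t,r}(x,y)\le g^1_{t-r}(x-y-Z^1_t+Z^1_r)$. By time reversal and symmetry, $S_{t,r}1(x)$ has the law of $q_{t-r}(x)$, where
$$
q_t(x)=\mathbb P'\Big(x+\inf_{s\le t}X^1_s>0\Big).
$$
For the same reason $\mathbb ES_{t,r}(x,y)=\rho_{t-r}(x,y)$, the transition density of $X^1$ killed on leaving $(0,\infty)$. This density is symmetric in $x$ and $y$.

**Lemma 2.3.** *For all $x,t,\eta>0$,*
$$
N^{-1}\big(1\wedge x^{\alpha/2}t^{-1/2}\big)\le\mathbb Eq_t(x)\le N\big(1\wedge x^{\alpha/2}t^{-1/2}\big), \tag{2.7}
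$$
$$
\int_0^t\!\int_0^\eta\!\int_0^\infty\rho_s(x,y)\,dx\,dy\,ds\le N\eta^{1+\alpha/2}t^{1/2}. \tag{2.8}
$$

*Proof.* We use [11, Corollary 3.2 and Section 4]. Consider a symmetric Lévy process with exponent $\Psi$ that is not compound Poisson. The probability that its supremum on $[0,t]$ is below $x$ is comparable to $1\wedge V(x)t^{-1/2}$. Here $V$ is increasing and subadditive, with Laplace transform
$$
\mathcal LV(\xi)=\frac1\xi\exp\Big(-\frac1\pi\int_0^\infty\frac{\xi\log\Psi(z)}{\xi^2+z^2}\,dz\Big).
$$
For $X^1$ we have $|z|^\alpha\le\Psi(z)\le(1+K)|z|^\alpha$. Since $V$ is increasing and subadditive, $V(x)$ is comparable to $x^{-1}\mathcal LV(1/x)$, and hence to $x^{\alpha/2}$. This gives (2.7). The inner integral in (2.8) equals $\mathbb Eq_s(y)$, so (2.8) follows. ∎

**Definition 2.4.** For $p\ge1$, let $\lambda_p$ be the supremum of those $\lambda$ for which there is an $N$ with
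$$
\mathbb E\,q_{\ell^\alpha}(x)^p\le N(x/\ell)^\lambda,\qquad 0<x\le\ell\le1 .
$$

Since $q_t$ decreases in $t$, the bound $\ell\le1$ may be replaced by any other fixed upper bound.

**Lemma 2.5.** *Let $d=1$, $p\ge1$, $0\le\lambda<\lambda_p\wedge\alpha$ and $t-r=\ell^\alpha\le T$. For every $\mathcal F_r$-measurable random function $v$ and every $x>0$,*
$$
\mathbb E|S_{t,r}v(x)|^p\le N\,(1\wedge x/\ell)^\lambda\int_0^\infty k_\ell(x-y)\,\mathbb E|v(y)|^p\,dy .
$$

*Proof.* Fix $t$ and $x$, and put
$$
\Pi_\ell(y)=\mathbb E\big[(S_{t,t-\ell^\alpha}1(x))^{p-1}S_{t,t-\ell^\alpha}(x,y)\big].
$$
By Hölder's inequality and independence, $\mathbb E|S_{t,r}v(x)|^p\le\int\Pi_\ell\,\mathbb E|v|^p\,dy$. Lemma 2.2 gives $\Pi_\ell(y)\le Nk_\ell(x-y)$, which settles the case $\ell\le x$. For $\ell\ge x$ it shows that $b(\ell):=\operatorname{ess\,sup}\Pi_\ell/k_\ell\le N$. It remains to prove $b(\ell)\le N(x/\ell)^\lambda$.

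Let $\Lambda\ge2$ and $\ell\ge\Lambda x$. The quantity $S_{t,t-h}1(x)$ decreases in $h$. So the evolution property and Lemma 2.2 give $\Pi_\ell\le N\,\Pi_{\ell/\Lambda}*k_\ell$, with $N$ independent of $\Lambda$. We split the convolution at $z=(y+\ell)/2$ and use
$$
k_\ell(y-z)\le8k_\ell(y)\ \text{ for } z\le\tfrac{y+\ell}2,\qquad k_{\ell/\Lambda}(z)\le8\Lambda^{-\alpha}k_\ell(y)\ \text{ for } z>\tfrac{y+\ell}2 .
$$
Since $\int\Pi_{\ell/\Lambda}=\mathbb Eq_{(\ell/\Lambda)^\alpha}(x)^p$, we obtain
$$
b(\ell)\le N_1\Lambda^{-\alpha}b(\ell/\Lambda)+N(\Lambda x/\ell)^\lambda .
$$
Fix $\Lambda$ with $N_1\Lambda^{\lambda-\alpha}\le1/2$. Then $\tilde b(\ell)=(\ell/x)^\lambda b(\ell)$ satisfies $\tilde b(\ell)\le\frac12\tilde b(\ell/\Lambda)+N$. It is bounded on $[x,\Lambda x]$, so it is bounded for all admissible $\ell\ge x$. ∎

Taking $p=1$ and using (2.7), we get for every $\lambda\in[0,\alpha/2)$
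$$
\rho_{\ell^\alpha}(x,y)\le N(1\wedge x/\ell)^\lambda k_\ell(x-y)\quad\text{a.e.} \tag{2.9}
$$

For $b>0$ let $Z^{(b)}$ be the sum of the jumps of $Z^1$ with modulus in $[4b,8b]$. It is independent of $Z^1-Z^{(b)}$, and the latter process satisfies (2.1). By (2.5) there is $c_0=c_0(\alpha,K)>0$ with the following property.

**(O)** *On any time interval of length at most $c_0a^\alpha$, each of $Y^1$ and $Z^1-Z^{(b)}$ has oscillation less than $a/4$ with probability at least $3/4$.*

**Lemma 2.6.** *(i) We have $\alpha/2\le\lambda_p\le\alpha$. Moreover $\lambda_p$ is nondecreasing and $\lambda_p/p$ is nonincreasing in $p$.*

*(ii) If $\psi(\xi)=o(|\xi|^\alpha)$ as $|\xi|\to\infty$, then $\lambda_p=\alpha$ for all $p\ge2$.*

*(iii) If $\alpha=2$ and the Gaussian part of $Z^1_1$ has variance $a$, then $\lambda_2\ge\pi/\arccos\big(-\frac a{2+a}\big)>1$.*

*Proof.* (i) The lower bound and the monotonicity follow from (2.7), $q\le1$ and Jensen's inequality.

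For the upper bound, fix $b$ with $\nu_1([4b,8b])>0$, and fix $0<t_*\le c_0b^\alpha$. Let $t\ge t_*$ and let $x$ be small. Consider the event on which:

- $Z^1-Z^{(b)}$ oscillates by less than $x/4$ on $[t-c_0x^\alpha,t]$, and by less than $b/4$ on $[t-t_*,t]$;
- $Z^{(b)}$ has exactly one jump in $[t-t_*,t]$, which is negative and occurs after $t-c_0x^\alpha$.

This event has probability at least $cx^\alpha$. With $\mathbb P'$-probability at least $1/2$, the process $Y^1$ obeys the same two oscillation bounds. Then the one-dimensional path $X^{t,x}_s$ is at least $x/2$ on $[t-c_0x^\alpha,t]$ and lies in $[3b,10b]$ on the rest of $[t-t_*,t]$. Therefore
$$
\mathbb P\big(S_{t,t-h}1_{[3b,10b]}(x)\ge\tfrac12\ \text{ for all }h\in[t_*/2,t_*]\big)\ge cx^\alpha. \tag{2.10}
$$
This implies $\lambda_p\le\alpha$.

(ii), (iii) It suffices to bound $\lambda_2$ from below. Let $\beta>0$ be smaller than the claimed bound, so that $\beta<\alpha$. Write $Z^1=W+\tilde Z$, where $W$ is the Gaussian part. In case (ii), $W=0$. In both cases the exponent of $\tilde Z$ is $o(|\xi|^\alpha)$.

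Let $\tilde Y^1$ be an independent copy of $Y^1$, and put $\Xi=(Y^1+W,\tilde Y^1+W)$. For $y$ in the quadrant $(0,\infty)^2$, write $|y|=y_1+y_2$. We claim that
$$
\mathbf E\big[(|y+\Xi_{\ell^\alpha}|+\ell)^\beta;\ y+\Xi\text{ stays in the quadrant up to time }\ell^\alpha\big]\le N_0|y|^\beta. \tag{2.11}
$$
By scaling we may take $\ell=1$. In case (ii), apply (2.9) with $Z=0$ and $\lambda=\beta/2$ to each coordinate.

In case (iii), a linear map turns $\Xi$ into a standard Brownian motion and the quadrant into a wedge of angle $\vartheta=\arccos(-a/(2+a))$. By [17], the exit time has finite moments of all orders below $\pi/(2\vartheta)$. Comparing with the starting point $(|y|,|y|)$ and scaling, we see that the survival probability is at most $N|y|^{\beta'}$ for every $\beta'\in(0,\pi/\vartheta)$. Hölder's inequality now gives (2.11).

Fix $\Lambda\ge2$. Put $\ell_i=\Lambda^ix$, $t_0=0$, $t_i=t_{i-1}+\ell_i^\alpha$, and $\xi=(x,x)+\Xi+(\tilde Z,\tilde Z)$. Define
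$$
H_i=\mathbf E\big[(|\xi_{t_i}|+\ell_i)^\beta;\ \xi\text{ stays in the quadrant up to time }t_i\big].
$$
Let $\Theta_i$ be the oscillation of $\tilde Z$ on $[t_{i-1},t_i]$. We condition on $\tilde Z$ and on the past, and apply (2.11) with $y=\xi_{t_{i-1}}+(\Theta_i,\Theta_i)$. This gives
$$
H_i\le N_0\,\mathbb E(1+2\Theta_i/\ell_{i-1})^\beta\,H_{i-1}.
$$
As $\ell_i\to0$, the ratio $\Theta_i/\ell_{i-1}$ tends to zero in probability, by Lévy's inequality and the bound on the exponent of $\tilde Z$. Its $\beta$-th power is uniformly integrable by (2.5). Hence $H_i\le2N_0H_{i-1}$ as long as $\ell_i\le\ell_*(\Lambda)$. For such $i$,
$$
\mathbb Eq_{t_i}(x)^2\le\ell_i^{-\beta}H_i\le9(2N_0\Lambda^{-\beta})^i .
$$
Thus $\lambda_2\ge\beta-\log_\Lambda(2N_0)$. Let $\Lambda\to\infty$, and then let $\beta$ increase to the claimed bound. ∎

## 3. A weighted $L_p$-theory for equation (1.1)

We use the spaces introduced in [9]. Fix a nonnegative $\zeta=\zeta(x^1)\in C_0^\infty(1/2,4)$ equal to one on $[1,2]$. With $H^\gamma_p$ the space of Bessel potentials on $\mathbb R^d$, put
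$$
\|v\|^p_{H^\gamma_{p,\theta}}=\sum_{R\in2^{\mathbb Z}}R^\theta\,\|\zeta\,v(R\,\cdot)\|^p_{H^\gamma_p}.
$$
Let $M^a$ denote multiplication by $(x^1)^a$. We need three facts from [9].

- Replacing $\zeta$ by any function in $C_0^\infty(0,\infty)$ increases the sum by at most a constant factor.
- The norm of $M^av$ in $H^\gamma_{p,\theta}$ is equivalent to the norm of $v$ in $H^\gamma_{p,\theta+ap}$.
- The space $L_{p,\theta}:=H^0_{p,\theta}$ is $L_p(\mathbb R^d_+,(x^1)^{\theta-d}dx)$.

Let $\mathbb H^\gamma_{p,\theta}(T)$ be the space of predictable elements of $L_p(\Omega\times(0,T);H^\gamma_{p,\theta})$, and let $\mathbb L_{p,\theta}(T)=\mathbb H^0_{p,\theta}(T)$. Functions on $\mathbb R^d_+$ are extended by zero. Measurable adapted processes are identified with predictable processes equal to them for a.e. $(\omega,t)$.

From now on $p\ge2$ and $T<\infty$, and we set
$$
\mu=\theta-d+1-\frac{\alpha p}2,\qquad \mu^*=p-\frac{\alpha p}2,\qquad \mathcal A=\Delta^{\alpha/2}+B .
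$$
Then $\|M^{-\alpha/2}v\|_{L_{p,\theta}}$ is equivalent to $|v|_\mu:=\big(\int_0^\infty\bar v(y)^py^{\mu-1}dy\big)^{1/p}$.

**Definition 3.1.** Let $-\alpha<\mu<p$. A function $u\in M^{\alpha/2}\mathbb L_{p,\theta}(T)$ is a *solution* of (1.1) if, for every $\phi\in C_0^\infty(\mathbb R^d_+)$ and a.e. $(\omega,t)$,
$$
(u(t),\phi)=\int_0^t\big[(u,\mathcal A\phi)+(f,\phi)\big]ds+\int_0^t(u,\sigma^{ik}\phi_{x^i})\,dw^k_s+\int_0^t\!\!\int(u,\phi(\cdot+z)-\phi)\,\tilde\pi(dz,ds). \tag{3.1}
$$

All terms in (3.1) make sense and depend continuously on $u$. Indeed, by (2.1), the $L_{p/(p-1)}(dx')$-norms of $\mathcal A\phi$ and of $\int_{|z|>1}|\phi(\cdot+z)|\nu(dz)$ are at most $Nk(x^1)$. Their pairings with $|u|$ are therefore bounded by $N|u|_\mu$. For $|z|\le1$ we have $|(u,\phi(\cdot+z)-\phi)|\le N|z|\,|u|_\mu$.

Let $\mathcal D$ be the set of bounded predictable $f$ that vanish outside a nonrandom compact subset of $\mathbb R^d_+$. It is dense in every $\mathbb L_{p,\theta}(T)$. Put
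$$
Gf(t)=\int_0^tS_{t,r}f(r)\,dr .
$$

**Theorem 3.2.** *Let Assumption 2.1 hold, $p\ge2$ and $0\le\gamma\le\alpha$. Suppose that*
$$
d-1+\frac{\alpha p}2-\lambda_p<\theta<d-1+p \tag{3.2}
$$
*and*
$$
\theta<d+\alpha+\frac{\alpha p}2-\gamma p. \tag{3.3}
$$
*Then for every $f\in M^{-\alpha/2}\mathbb L_{p,\theta}(T)$, equation (1.1) has a unique solution $u\in M^{\alpha/2}\mathbb L_{p,\theta}(T)$. This solution equals $Gf$, and*
$$
\|M^{-\alpha/2}u\|_{\mathbb H^\gamma_{p,\theta}(T)}\le N\|M^{\alpha/2}f\|_{\mathbb L_{p,\theta}(T)} \tag{3.4}
$$
*with $N$ independent of $f$.*

For $\gamma=0$ the range of $\theta$ is never empty. So for $f\in\mathcal D$ the solution is $Gf$, and one may ask whether it satisfies (3.4) for other parameters.

**Theorem 3.3.** *Let Assumption 2.1 hold, $p\ge2$, $0\le\gamma\le\alpha$ and $\theta\in\mathbb R$. Suppose that (3.4) holds for $u=Gf$ and all $f\in\mathcal D$. Then (3.2) holds. Moreover, either (3.3) holds, or its two sides are equal and $\int|z|^\alpha\nu_1(dz)<\infty$.*

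In particular, if $Z^1$ is $\alpha$-stable with $\alpha<2$, then (3.2) and (3.3) are necessary and sufficient. In terms of $\mu$ the two conditions read
$$
-\lambda_p<\mu<\mu^*,\qquad \mu+\gamma p<1+\alpha. \tag{3.5}
$$

**Corollary 3.4.** *The equation $\alpha(p-1)=1+\lambda_p$ has a unique root $p_c$, and $2<p_c\le2+1/\alpha$. For $p\ge2$, estimate (1.2) holds for some $\theta$ if and only if $p<p_c$.*

*If $\psi(\xi)=o(|\xi|^\alpha)$ at infinity, then $p_c=2+1/\alpha$, and (1.2) holds whenever*
$$
d-1+\alpha\Big(\frac p2-1\Big)<\theta<d-\alpha\Big(\frac p2-1\Big).
$$
*In particular, $p_c=5/2$ if $\alpha=2$ and $Z^1$ has no Gaussian part.*

*Proof.* By the two theorems, an admissible weight for $\gamma=\alpha$ exists exactly when $\alpha-(1+\alpha+\lambda_p)/p<0$. By Lemma 2.6(i), this expression is continuous and strictly increasing in $p$, and it is nonnegative at $p=2+1/\alpha$. It is negative at $p=2$ because $\lambda_2>\alpha-1$. This last inequality follows from Lemma 2.6(i) if $\alpha<2$, and from Lemma 2.6(iii) if $\alpha=2$. The remaining statements follow from Lemma 2.6(ii). ∎

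**Remark 3.5.** We do not decide whether (3.4) holds when the two sides of (3.3) are equal and $\int|z|^\alpha\nu_1(dz)<\infty$. This endpoint does not affect Corollary 3.4.

**Remark 3.6.** Let $u_0$ be a bounded probability density with compact support in $\mathbb R^d_+$. Then $v(t)=S_{t,0}u_0$ is the conditional density of the killed signal given $Z$. If $\eta\in C^1[0,T]$ vanishes near zero, then $\eta v=G(\eta'v)$. When (3.5) holds with $\gamma=\alpha$, Lemma 2.5 shows that $\eta'v\in M^{-\alpha/2}\mathbb L_{p,\theta}(T)$. Hence $\eta v\in M^{\alpha/2}\mathbb H^\alpha_{p,\theta}(T)$.

## 4. Preliminary estimates: weighted moments of the solution

By (2.6) we may assume in this section that $d=1$ and $f\ge0$. Put $f(r)=0$ for $r<0$, and
$$
F(y)=\mathbb E\int_0^T\big(y^\alpha\bar f(r,y)\big)^p\,dr,\qquad \|f\|_\bullet^p=\int_0^\infty F(y)\,y^{\mu-1}dy .
$$
Thus $\|f\|_\bullet$ is equivalent to the norm on the right of (3.4). We split $G$ according to the elapsed time:
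$$
G=\sum_{\ell\in2^{\mathbb Z}}G_\ell,\qquad G_\ell f(t)=\int_{t-(2\ell)^\alpha}^{t-\ell^\alpha}S_{t,r}f(r)\,dr .
$$

**Lemma 4.1.** *Let $0\le\lambda<\lambda_p$ and $0<\varepsilon<\alpha$. For all $\ell$ and all $x>0$,*
$$
\begin{aligned}
\mathbb E\int_0^T|G_\ell f(t,x)|^p\,dt\le N(1\wedge x/\ell)^\lambda\Big[&\langle x/\ell\rangle^{-1-\alpha+\varepsilon}\int_0^\ell(y/\ell)^{\mu^*-\varepsilon}F(y)\,\frac{dy}y\\
&+\int_\ell^\infty(\ell/y)^{\alpha p}\,k_\ell(x-y)F(y)\,dy\Big].
\end{aligned}
$$

*Proof.* Only $\ell^\alpha<t\le T$ matters. The contribution of $f1_{y>\ell}$ is bounded by the second term, by Hölder's inequality in $r$ and Lemma 2.5. It remains to treat the layers $f_\eta=f1_{\eta/2<y\le\eta}$, where $\eta=2^{-i}\ell$ and $i\ge0$.

Put $t'=t-\ell^\alpha/2$, $r_1=t-\ell^\alpha$ and $r_0=(t-(2\ell)^\alpha)_+$. Then
$$
G_\ell f_\eta(t)=S_{t,t'}v(t),\qquad v(t)=\int_{r_0}^{r_1}S_{t',r}f_\eta(r)\,dr .
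$$

**Step 1.** We estimate the conditional time spent in the layer. Fix $t$ and $x$, and define
$$
a(r)=S_{t',r}1_{(0,\eta]}(x),\qquad m=\ell^\alpha(\eta/\ell)^{1+\alpha/2},\qquad O(r)=\frac1m\int_r^{r_1}a(s)\,ds .
$$
Let $\mathcal G_r$ be generated by the increments of $Z$ on $[r,t']$. For $r\le r_1$ we have $S_{t',r}(x,y)\le N/\ell$. By the evolution property and (2.8),
$$
\mathbb E\Big[\int_{r_0}^ra(s)\,ds\ \Big|\ \mathcal G_r\Big]\le\frac N\ell\int_0^{4\ell^\alpha}\!\!\int_0^\eta\!\int_0^\infty\rho_s(z,y)\,dz\,dy\,ds\le Nm .
$$
As in the proof of Khas'minskii's lemma, we write $O(r_0)^n$ as an integral over ordered times and condition successively. This gives
$$
\mathbb E\,O(r_0)^n\le n!\,N^n,\qquad n\ge1. \tag{4.1}
$$

**Step 2.** Since $O'=-a/m$, we have $\int_{r_0}^{r_1}a\,(1+O)^{-2}dr\le m$ for every $\omega$. Hölder's inequality for the measure $S_{t',r}(x,y)\,dy\,dr$ on $(r_0,r_1)\times(0,\eta]$ therefore yields
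$$
v(t,x)^p\le m^{p-1}\int_{r_0}^{r_1}\!\!\int(1+O(r))^{2p-2}\,S_{t',r}(x,y)\,f_\eta(r,y)^p\,dy\,dr .
$$
The factor multiplying $f_\eta(r,y)^p$ is $\mathcal G_r$-measurable, so it is independent of $f_\eta(r,y)$. We bound its mean by Hölder's inequality, (4.1), (2.9) and the symmetry of $\rho$. For small $\delta>0$ and a.e. $(x,y)$ with $y\le\eta$,
$$
\mathbb E\big[(1+O(r))^{2p-2}S_{t',r}(x,y)\big]\le N\ell^{-\delta}\rho_{t'-r}(x,y)^{1-\delta}\le\frac N\ell\Big(\frac\eta\ell\Big)^{\alpha/2-\varepsilon/2}\langle x/\ell\rangle^{-1-\alpha+\varepsilon}.
$$
Now integrate in $t$, and note that $(1+\frac\alpha2)(p-1)+\frac\alpha2+1-\alpha p=\mu^*$. We get
$$
\mathbb E\int_{\ell^\alpha}^Tv(t,x)^p\,dt\le N\langle x/\ell\rangle^{-1-\alpha+\varepsilon}\int_{\eta/2}^\eta(y/\ell)^{\mu^*-\varepsilon/2}F(y)\,\frac{dy}y .
$$

**Step 3.** The function $v(t)$ is $\mathcal F_{t'}$-measurable. By Lemma 2.5 and (2.2), $G_\ell f_\eta$ satisfies the same bound with the extra factor $(1\wedge x/\ell)^\lambda$. We finish by summing over the layers, using $|\sum_\eta b_\eta|^p\le N\sum_\eta(\ell/\eta)^{\varepsilon/2}|b_\eta|^p$. ∎

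**Theorem 4.2.** *If $-\lambda_p<\mu<\min\{\mu^*,1+\alpha\}$, then*
$$
\mathbb E\int_0^T|Gf(t)|_\mu^p\,dt\le N\|f\|_\bullet^p .
$$

*Proof.* Choose $\lambda\in(0,\lambda_p)$ and $\varepsilon\in(0,\alpha/2)$ with
$$
-\lambda+2\varepsilon<\mu<\min\{\mu^*,1+\alpha\}-3\varepsilon .
$$
Put $\omega_\ell(x)=\max\{x/\ell,\ell/x\}^\varepsilon$ and $W(x)=(1\wedge x/\ell)^\lambda\omega_\ell(x)x^{\mu-1}$. By (2.2),
$$
\int_0^\infty W(x)\langle x/\ell\rangle^{-1-\alpha+\varepsilon}dx\le N\ell^\mu,\qquad \int_0^\infty W(x)k_\ell(x-y)\,dx\le N\omega_\ell(y)y^{\mu-1}\quad(y\ge\ell).
$$
Hence Lemma 4.1 gives
$$
\mathbb E\int_0^T\!\!\int_0^\infty|G_\ell f|^p\,\omega_\ell\,x^{\mu-1}dx\,dt\le N\int_0^\infty F\,\omega_\ell^{-1}\,y^{\mu-1}dy .
$$
Sum over $\ell$, using $|Gf|^p\le N\sum_\ell\omega_\ell|G_\ell f|^p$ and $\sum_\ell\omega_\ell^{-1}\le N$. ∎

## 5. Main estimates: derivatives of the solution

We return to general $d$. For a time interval $[r,t]$ put
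$$
U=\sup_{r\le s\le t}(Z^1_t-Z^1_s),\qquad U'=\sup_{r\le s\le t}(Z^1_r-Z^1_s).
$$
The noise alone would kill the mass starting in $\{x^1\le U'\}$ and leave a cut at $x^1=U$. This suggests approximating $S_{t,r}$ by the smoothing operator
$$
Q_{t,r}v=P_{t,r}\big(v\,1_{x^1>U'}\big).
$$

**Lemma 5.1.** *Let $0<\beta<1+\alpha$, $-\alpha<\beta'<1+\alpha$, $\beta+\beta'\le1+\alpha p$ and $0\le a<p-1$. The following holds for all sufficiently small $\varepsilon>0$. If $t-r=\ell^\alpha$ and $v$ is an $\mathcal F_r$-measurable function on $\mathbb R^d_+$, then for $x>0$*
$$
\mathbb E\,\overline{(S_{t,r}-Q_{t,r})v}\,(x)^p\le\frac N\ell\,\langle x/\ell\rangle^{-\beta-\varepsilon}\int_0^\infty\langle y/\ell\rangle^{-\beta'-\varepsilon}(1\wedge y/\ell)^a\,\mathbb E\,\bar v(y)^p\,dy .
$$

*Proof.* By scaling, let $\ell=1$.

**Step 1.** Let $\Gamma_s=x-X^1_t+X^1_s$ and $\tilde\Gamma_s=x-U-Y^1_t+Y^1_s$. Then $\Gamma-\tilde\Gamma$ is nonnegative, has infimum zero on $[r,t]$, and equals $U'$ at $s=r$.

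The operator $S_{t,r}$ keeps the paths with $\inf\Gamma>0$, while $Q_{t,r}$ keeps those with $\tilde\Gamma_r>0$. Both conditions hold if $\inf\tilde\Gamma>0$, and both fail if $\sup\tilde\Gamma<0$. By Minkowski's inequality,
$$
\overline{(S_{t,r}-Q_{t,r})v}\,(x)\le\int_0^\infty C(\xi,\eta)\,\bar v(y)\,dy,\qquad \xi=x-U,\quad\eta=y-U'. \tag{5.1}
$$
Here $C(\xi,\eta)=g_1^1(\xi-\eta)$ if $\xi\eta\le0$. If $\xi\eta>0$, then $C(\xi,\eta)=g_1^1(\xi-\eta)-g_1^+(|\xi|,|\eta|)$, where $g^+$ is the transition density of $Y^1$ killed on leaving $(0,\infty)$.

**Step 2.** The kernel $C$ is bounded and symmetric. Let $0<\xi\le\eta$, and let $\tau$ be the exit time of $\xi+Y^1$ from $(0,\infty)$. The strong Markov property, (2.3) and (2.5) give
$$
C(\xi,\eta)=\mathbb E'\big[g^1_{1-\tau}(\eta-\xi-Y^1_\tau);\ \tau<1\big]\le N\langle\xi\rangle^{-\alpha}\eta^{-1-\alpha}.
$$
If $\xi\eta\le0$, then $C\le Nk(|\xi|+|\eta|)$. In that case also $|\xi|\wedge|\eta|\le U\vee U'$, because $x,y>0$.

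Thus in all cases, for $0<\delta\le\alpha$,
$$
C(\xi,\eta)\le N\frac{\langle U\rangle^\delta\langle U'\rangle^\delta}{\langle|\xi|\wedge|\eta|\rangle^{\delta}\,\langle|\xi|\vee|\eta|\rangle^{1+\alpha}}\le N\frac{\langle U\rangle^\delta\langle U'\rangle^\delta}{\langle\xi\rangle^{a_1}\langle\eta\rangle^{a_2}},
$$
provided that $a_1,a_2\ge\delta$ and $a_1+a_2=1+\alpha+\delta$.

**Step 3.** Take $\delta=3\varepsilon/p$ and $a_1=(\beta+\varepsilon)/p$, which is allowed for small $\varepsilon$. Then $a_2p-\beta'-\varepsilon\ge p-1+\varepsilon$. Since $a<p-1$, Hölder's inequality bounds the $p$-th power of (5.1) by
$$
N\langle U\rangle^{3\varepsilon}\langle U'\rangle^{3\varepsilon}\langle x-U\rangle^{-\beta-\varepsilon}\int_0^\infty\langle y-U'\rangle^{-\beta'-\varepsilon}(1\wedge y)^a\,\bar v(y)^p\,dy .
$$
The pair $(U,U')$ is independent of $v$. Take expectations using (2.4), and apply (2.2) with $\kappa=1+\alpha-3\varepsilon$ in each variable. ∎

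**Theorem 5.2.** *Under (3.5), estimate (3.4) holds for $u=Gf$ and all $f\in\mathcal D$.*

*Proof.* We have $\mu>-\alpha$, so $\mu+\alpha p>0$. Increasing $\gamma$ if necessary, we may assume that $\beta:=\mu+\gamma p\in(0,1+\alpha)$. Fix $a$ with $(\mu-1)_+<a<p-1$.

For a family $w=(w_R)_{R\in2^{\mathbb Z}}$ of random fields, put
$$
[w]_\gamma^p=\sum_RR^{\mu+d-1}\,\mathbb E\int_0^T\|\zeta\,w_R(t,R\,\cdot)\|^p_{H^\gamma_p}\,dt .
$$
We must show that $[u]_\gamma\le N\|f\|_\bullet$. For integers $n\ge0$,
$$
[w]_n^p\le N\sum_{i\le n}\sum_RR^{\mu-1}\,\mathbb E\int_0^T\!\!\int_{R/2}^{4R}\overline{R^iD^iw_R}\,(t,x)^p\,dx\,dt .
$$

Let $f_R=f1_{R/8\le x^1\le8R}$. For $j\ge0$ put $\ell=2^{-j}R$ and $t_j=(t-\ell^\alpha)_+$, and define
$$
v_R(t)=\int_{t_0}^tP_{t,r}f_R(r)\,dr,\qquad w^j_R(t)=Q_{t,t_j}u(t_j)-\int_{t_0}^{t_j}P_{t,r}f_R(r)\,dr .
$$
Note that $u(t_j)=0$ and $w^j_R(t)=0$ if $t\le\ell^\alpha$. By the evolution property, $u-v_R-w_R^j=I_1+I_2+I_3$, where
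$$
I_1=(S_{t,t_j}-Q_{t,t_j})u(t_j),\qquad I_2=\int_{t_j}^t(S_{t,r}-P_{t,r})f_R(r)\,dr,\qquad I_3=\sum_{i>j}G_{2^{-i}R}(f-f_R).
$$

**Step 1.** We show that $[v]_\alpha\le N\|f\|_\bullet$. We use the deterministic maximal regularity estimate [12]: if $V(t)=\int_0^tg_{t-r}*h(r)\,dr$, then
$$
\|\Delta^{\alpha/2}V\|_{L_p((0,T)\times\mathbb R^d)}\le N\|h\|_{L_p((0,T)\times\mathbb R^d)} .
$$
For fixed $\omega$ take $h(r,x)=f_R(r,x+Z_r)$. Then $v_R(t,\cdot+Z_t)=V(t)-g_{R^\alpha}*V(t_0)$. Consequently, in $L_p((0,T)\times\mathbb R^d)$,
$$
\|v_R\|+R^\alpha\|\Delta^{\alpha/2}v_R\|\le NR^\alpha\|f_R\| .
$$
Rescaling and summing over $R$ gives the claim.

**Step 2.** We show that, for every integer $n$,
$$
[w^j]_n\le N_n2^{j(n+1)}\|f\|_\bullet. \tag{5.2}
$$
For the integral in $w_R^j$ this follows from Young's inequality, since $\ell^\alpha\le t-r\le R^\alpha$ there. For the other term, (2.3) and $k_\ell\le2^jk_R$ give
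$$
\overline{R^iD^iQ_{t,t_j}u(t_j)}\,(x)\le N2^{j(i+1)}\int_0^\infty k_R(x-y-Z^1_t+Z^1_{t_j})\,\bar u(t_j,y)\,dy .
$$
Let $0<x\le4R$. By Hölder's inequality, the condition $a<p-1$ and (2.5), the $p$-th moment of the last integral is at most
$$
N\int_0^\infty k_R(y)(1\wedge y/R)^a\,\mathbb E\,\bar u(t_j,y)^p\,dy .
$$
Since $-\alpha<\mu<1+a$, we have $\sum_RR^\mu k_R(y)(1\wedge y/R)^a\le Ny^{\mu-1}$. Now (5.2) follows from Theorem 4.2.

**Step 3.** We show that, for some $\varepsilon>0$,
$$
[u-v-w^j]_0^p\le N2^{-j(\gamma p+\varepsilon)}\|f\|_\bullet^p. \tag{5.3}
$$

For $I_1$ we apply Lemma 5.1 with $\beta'=1-\mu$. Its hypotheses hold because $\beta+\beta'=1+\gamma p$. With $\ell=2^{-j}R$,
$$
\sum_RR^\mu\,2^{-j(\beta+\varepsilon)}\,\ell^{-1}\langle y/\ell\rangle^{\mu-1-\varepsilon}(1\wedge y/\ell)^a\le N2^{-j(\gamma p+\varepsilon)}y^{\mu-1}.
$$
Together with Theorem 4.2, this gives the required bound for $I_1$.

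A path contributing to $I_2$ at a point with $x^1\ge R/2$ must oscillate by at least $R/2$ within time $\ell^\alpha$. By Jensen's inequality, independence and (2.5),
$$
\mathbb E\int_{x^1\ge R/2}|(S_{t,r}-P_{t,r})f_R(r)|^p\,dx\le N2^{-j\alpha}\,\mathbb E\|f_R(r)\|_{L_p}^p .
$$
Hence $[I_2]_0^p\le N2^{-j(\alpha p+\alpha)}\|f\|_\bullet^p$.

For $I_3$ we apply Lemma 4.1 at the scale $l=2^{-i}R$. Take $\varepsilon<\min\{\alpha,\mu^*-\mu\}$ with $\beta+2\varepsilon\le1+\alpha$. If $x\in[R/2,4R]$ and $y\notin[R/8,8R]$, then
$$
k_l(x-y)\le Nl^\alpha(R+y)^{-1-\alpha}\le Nl^\alpha R^{-\beta-\varepsilon}y^{\beta+\varepsilon-1-\alpha}.
$$
For such $x$, the lemma therefore gives
$$
\begin{aligned}
R^\mu\,\mathbb E\int_0^T\overline{G_l(f-f_R)}\,(t,x)^p\,dt\le N2^{-i(\gamma p+\varepsilon)}\Big[&\int_0^l(y/l)^{\mu^*-\mu-\varepsilon}F\,y^{\mu-1}dy\\
&+\int_l^\infty(l/y)^{\alpha+(\alpha-\gamma)p-\varepsilon}F\,y^{\mu-1}dy\Big].
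\end{aligned}
$$
Both exponents inside the brackets are positive. Summing over $R$, and then over $i>j$ by the triangle inequality, completes the proof of (5.3).

**Step 4.** The multiplicative inequality for Bessel potentials and Hölder's inequality give $[w]_\gamma\le N[w]_0^{1-\gamma/n}[w]_n^{\gamma/n}$ for $n>\gamma$. By (5.2) and (5.3),
$$
[w^{j+1}-w^j]_\gamma\le N\,2^{-j(\gamma+\varepsilon/p)(1-\gamma/n)+j\gamma(n+1)/n}\,\|f\|_\bullet .
$$
For large $n$ the right side is summable in $j$. By (5.3), $u=v+w^0+\sum_{j\ge0}(w^{j+1}-w^j)$ in the norm $[\,\cdot\,]_0$. Hence $[u]_\gamma\le N\|f\|_\bullet$. ∎

## 6. Proof of Theorem 3.2 and Theorem 3.3

### Proof of Theorem 3.2

**Step 1. Existence.** Let $f\in\mathcal D$ and $\phi\in C_0^\infty(\mathbb R^d_+)$. Let $\tau=\tau(r,y)$ be the first time $s\ge r$ at which $y+X_s-X_r$ is outside $\mathbb R^d_+$. At that position $\phi$ vanishes. The change of variables $y=X^{t,x}_r$ gives
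$$
(Gf(t),\phi)=\int_0^t\!\!\int f(r,y)\,\mathbb E'\phi(y+X_{t\wedge\tau}-X_r)\,dy\,dr .
$$
Here we used that, for each path, the condition $\tau>t$ and the condition defining $S_{t,r}$ differ for at most one value of $y^1$.

Apply Itô's formula to $\phi(y+X_{t\wedge\tau}-X_r)$. The martingale generated by $Y$ vanishes under $\mathbb E'$. The stochastic Fubini theorem then gives (3.1) for $u=Gf$. Existence and (3.4) for general $f$ follow by density from Theorems 4.2 and 5.2.

**Step 2. Uniqueness.** Let $u$ be a solution with $f=0$. Fix $\phi\in C_0^\infty(\mathbb R^{d-1})$ and a mollifier $\varphi\in C_0^\infty(-1,1)$. Let $u^\varepsilon$ be the convolution of $u$ with $\varepsilon^{-1}\varphi(x^1/\varepsilon)\phi(x')$. For $x^1>\varepsilon$, the process $u^\varepsilon(\cdot,x)$ has a version satisfying (1.1) pointwise.

Let $\Phi(a)=\sqrt{1+a^2}-1$. By Itô's formula and convexity, the drift of $\Phi(u^\varepsilon)$ is
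$$
\Phi'(u^\varepsilon)\Delta^{\alpha/2}u^\varepsilon+B\Phi(u^\varepsilon)\le\mathcal A\Phi(u^\varepsilon).
$$
Hence the $C^{1,2}$-function $H(t,x)=\int_0^t(t-s)\,\mathbb E\Phi(u^\varepsilon(s,x))\,ds$ satisfies
$$
H_t\le\mathcal AH\quad\text{for }x^1>\varepsilon,\qquad H(0,\cdot)=0 .
$$
Moreover $H=0$ for $x^1\le-\varepsilon$. By Hölder's inequality, $H\le N\varepsilon^{-\mu/p}$ for $|x^1|\le\varepsilon$.

Let $J\subset(0,\infty)$ be a compact interval, let $\varepsilon$ be small, and let $\tau$ be the first time at which $x^1+X^1\le\varepsilon$. Dynkin's formula gives, for every $x'$,
$$
\int_JH(T,x^1,x')\,dx^1\le N\varepsilon^{-\mu/p}\int_J\mathbf P\big(\tau\le T,\ |x^1+X^1_\tau|\le\varepsilon\big)\,dx^1. \tag{6.1}
$$

To justify this, note that $u^\varepsilon$ and its first two derivatives are bounded by $N_\varepsilon\int_{|y-x^1|<1}\bar u\,dy$. This function has $L_p(k\,dx^1)$-norm at most $N_\varepsilon|u|_\mu$, since $-\alpha<\mu<p$. As $p\ge2$, the suprema of $H$, $H_t$, $DH$ and $D^2H$ over $t$, $x'$ and unit intervals around $x^1$ lie in $L_1(k\,dx^1)$. For $x^1$ uniform on $J$, the density of $x^1+X^1_s$ is at most $Nk$ for $s\le T$, by Lemma 2.2. So we may cut $H$ off for large $x^1$ and remove the cutoff by dominated convergence.

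On the event in (6.1), the path stays in $(-2\varepsilon,2\varepsilon)$ for a further time $c\varepsilon^\alpha$ with probability at least $1/2$. Apply (2.8) to the process killed at level $-3\varepsilon$. It follows that the integral on the right of (6.1) is at most $N\varepsilon^{1-\alpha/2}$.

The left side of (6.1) is therefore at most $N\varepsilon^{(\mu^*-\mu)/p}$, which tends to zero. By Fatou's lemma, the convolution of $u$ with $\phi$ in $x'$ vanishes. Since $\phi$ is arbitrary, $u=0$. ∎

### Proof of Theorem 3.3

We first reduce to $d=1$. Apply (3.4) to $f(t,x^1)\phi(x'/n)$ with $\phi\in C_0^\infty$. As $n\to\infty$, the solution evaluated at $(x^1,nx')$ converges pointwise to $Gf(t,x^1)\phi(x')$. By Fatou's lemma, the one-dimensional solution $u=Gf$ satisfies
$$
\Big(\mathbb E\int_0^T|u|_\mu^p\,dt\Big)^{1/p}\le N_0\|f\|_\bullet. \tag{6.2}
$$
By monotone convergence, (6.2) extends to all predictable $f\ge0$.

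Let $\delta_hw=w-2w(\cdot+he_1)+w(\cdot+2he_1)$. Then $\|\delta_hw\|_{L_p}\le N|h|^\gamma\|w\|_{H^\gamma_p}$. Fix $\chi\in C_0^\infty(0,\infty)$ with $0\le\chi\le1$ and $\chi=1$ on $[3,11]$. The same limit gives, for $f\in\mathcal D$,
$$
\sum_{b\in2^{\mathbb Z}}b^{\mu+\gamma p-1}\,\mathbb E\int_0^T\|\delta_h(\chi(\cdot/b)u)\|_{L_p(\mathbb R)}^p\,dt\le N|h|^{\gamma p}\|f\|_\bullet^p. \tag{6.3}
$$

**Step 1.** We prove that $\mu<\mu^*$. Let $0<y\le1$ and $t\in[T/4,T]$. By (2.7) and the Markov property,
$$
\int_0^\infty\rho_t(y,x)\,dx\ge cy^{\alpha/2},\qquad \int_0^a\rho_t(y,x)\,dx\le Na\,y^{\alpha/2},
$$
$$
\int_A^\infty\rho_t(y,x)\,dx\le\frac{\mathbb Eq_{A^\alpha}(y)}{\mathbb Eq_{A^\alpha}(A)}\le N(y/A)^{\alpha/2}.
$$
Hence $\int_a^A\rho_t(y,x)\,dx\ge cy^{\alpha/2}$ for suitable $0<a<A<\infty$.

Let $f=f(y)\ge0$ be nonrandom and supported in $(0,1)$. By (6.2),
$$
\int_0^1f(y)\,y^{\alpha/2}dy\le N\,\mathbb E\int_{T/2}^T\!\int_a^Au\,dx\,dt\le N\|f\|_\bullet .
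$$
By duality, $y^{(\mu^*-\mu)/p}$ belongs to $L_{p/(p-1)}((0,1),dy/y)$. Thus $\mu<\mu^*$.

**Step 2.** We prove that $\mu>-\lambda_p$. Take $t_*\le T/2$ in (2.10) and $f=1_{[3b,10b]}$. Then $\mathbb Eu(t,x)^p\ge cx^\alpha$ for $t\ge t_*$ and small $x$. So (6.2) forces $\mu>-\alpha$. Suppose, for a contradiction, that $-\alpha<\mu\le-\lambda_p$.

Put $c_1=1/(2N_0)$. By (6.2), the series $\hat u=\sum_{n\ge0}c_1^n(GM^{-\alpha})^nGf$ converges and satisfies (6.2) with $2N_0$ in place of $N_0$. The evolution property gives the Feynman–Kac formula
$$
\hat u(t,x)=\int_0^t\mathbb E'\Big[f(r,X_r^{t,x})\,e^{c_1C_r};\ \inf_{r\le s\le t}X^{t,x}_s>0\Big]dr,\qquad C_r=\int_r^t(X_s^{t,x})^{-\alpha}ds .
$$

Let $2\ell^\alpha\le T$, $t\in[\ell^\alpha,2\ell^\alpha]$ and $\Lambda>0$. Let $E_x$ be the event that $X^{t,x}$ has a positive infimum on $[t-\ell^\alpha/2,t]$ and $C_{t-\ell^\alpha/2}\le\Lambda$. On $E_x$, the supremum of the path over this interval is at least $\ell(2\Lambda)^{-1/\alpha}$.

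Fix $\kappa\in(\lambda_p,\alpha)$. By (2.1) and scaling, $\mathcal A|x|^\kappa\le N_1x^{\kappa-\alpha}$ for $x>0$. So in reversed time $|X_r^{t,x}|^\kappa e^{-N_1C_r}$, stopped when the path first falls below any fixed positive level, is a nonnegative supermartingale. The maximal inequality gives
$$
\mathbf P(E_x)\le2e^{(N_1+1)\Lambda}(x/\ell)^\kappa. \tag{6.4}
$$

Now take $f=1_{[0,2\ell^\alpha]}(t)1_{(0,A\ell)}(y)$ with $A\ge4$. Then $\|f\|_\bullet^p\le N\ell^{\alpha+\mu+\alpha p}A^{\alpha p}$. For $x<\ell$ and $z\in[x,2x]$,
$$
\frac{\ell^\alpha}2S_{t,t-\ell^\alpha}1(x)\le e^{-c_1\Lambda}\hat u(t,z)+\int_{\ell^\alpha/2}^{\ell^\alpha}S_{t,t-h}1_{[A\ell,\infty)}(z)\,dh+\frac{\ell^\alpha}2\,\mathbb P'(E_z).
$$
Take $p$-th moments and average over $t$ and $z$. We use the bound on $\hat u$, Lemma 2.5 and (6.4). For every $\lambda\in(0,\lambda_p)$ this gives
$$
\mathbb Eq_{\ell^\alpha}(x)^p\le N\Big[e^{-c_1p\Lambda}A^{\alpha p}(x/\ell)^{-\mu}+A^{-\alpha}(x/\ell)^\lambda+e^{(N_1+1)\Lambda}(x/\ell)^\kappa\Big].
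$$
Choose $\delta>0$ with $\kappa-(N_1+1)\delta>\lambda_p$. Then take
$$
e^\Lambda=(\ell/x)^\delta,\qquad A=4(\ell/x)^{c_1\delta/(2\alpha)},\qquad \lambda>\lambda_p-c_1\delta/2 .
$$
Each of the three terms is now a power of $x/\ell$ with exponent greater than $\lambda_p$. This contradicts Definition 2.4.

**Step 3.** We prove the assertion about (3.3). For small $\varepsilon>0$ put
$$
\tau=c_0\varepsilon^\alpha/3,\qquad f=\varepsilon^{-\alpha}1_{[0,\tau]}(t)\,1_{[\varepsilon,2\varepsilon]}(y).
$$
Then $\|f\|_\bullet^p\le N\varepsilon^{\alpha+\mu}$, and $\int u(t,x)\,dx\le m:=c_0\varepsilon/3$.

For dyadic $b\ge\varepsilon$, consider the event on which:

- $Z^1-Z^{(b)}$ oscillates by less than $\varepsilon/4$ on $[0,3\tau]$;
- $Z^{(b)}$ has exactly one jump $z$ in $[0,3\tau]$, which is positive and occurs in $(\tau,2\tau)$.

By (O) and (2.1), its probability is at least $c\varepsilon^\alpha\nu_1([4b,8b])$, with $c$ independent of $b$ and $\varepsilon$.

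On this event let $t\in[2\tau,3\tau]$, $w=\chi(\cdot/b)u(t)$ and $I=[z,z+3\varepsilon]$. Property (O) for $Y^1$ gives $\int_Iw\ge m/2$. Since $w\ge0$, we have $w\le|\delta_hw|+2w(\cdot+h)$. Integrate this over $I$ and average over $h\in(0,24\varepsilon)$. The last term contributes at most $m/4$. By Hölder's inequality,
$$
\frac1{24\varepsilon}\int_0^{24\varepsilon}\|\delta_hw\|^p_{L_p}\,dh\ge c\varepsilon .
$$
Inserting these bounds into (6.3) and summing over $b$, we obtain
$$
\int_{8\varepsilon}^\infty z^{\mu+\gamma p-1}\,\nu_1(dz)\le N\varepsilon^{\mu+\gamma p-1-\alpha}.
$$
Let $\varepsilon\to0$. Since $\nu_1\ne0$, we get $\mu+\gamma p\le1+\alpha$. If equality holds, the same bound gives $\int|z|^\alpha\nu_1(dz)<\infty$. In view of (3.5), this is the assertion of the theorem. ∎
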